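\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\subs}{\subseteq}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cee}{\mathfrak{c}}
\newcommand{\conc}{{}^\frown}
\numberwithin{equation}{section}

\begin{document}
\title{MA and Fr\'echet compacta without points of small character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin's Axiom, with the continuum any prescribed regular cardinal above $\aleph_2$, is consistent with the existence of a compact Fr\'echet space in which every point has character $\aleph_2$ and no non-trivial $\omega_1$-sequence converges. No such space exists when $\cee\leq\aleph_2$. For $\cee=\aleph_2$ the same forcing gives Martin's Axiom and an infinite compact space with no non-trivial convergent sequence of length $\omega$ or $\omega_1$.
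\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following statement.

\begin{list}{$\circledcirc$}{\setlength{\leftmargin}{.5in}\setlength{\rightmargin}{.5in}}
\item Every non-empty compact Hausdorff space of countable tightness has a point of character at most $\aleph_1$.
\end{list}

We show that $\circledcirc$ can fail, and two features of the counterexample deserve mention.
\begin{itemize}
\item It can be Fr\'echet. So even a compact space whose closures are all computed by convergent sequences need not have a point of small character.
\item It coexists with Martin's Axiom, whatever regular value above $\aleph_1$ is chosen for the continuum.
\end{itemize}

The Moore--Mr\'owka problem asks whether compact spaces of countable tightness are sequential. Balogh \cite{Bal} proved that they are under {\sf PFA}, and Dow and Eisworth \cite{DE} showed that they can be under {\sf CH}. In both situations these spaces also have points of countable character (see \cite{Dow88} for {\sf PFA}). That conclusion is not a theorem of {\sf ZFC}. Fedorchuk \cite{Fed} refuted it from $\diamondsuit$, Malykhin \cite{Mal} forced a Fr\'echet counterexample, and Koszmider \cite{Kos} obtained a counterexample together with {\sf MA}$+\neg${\sf CH}.

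The statement $\circledcirc$ is the natural candidate for what survives in {\sf ZFC}; see Juh\'asz \cite{Juh93}. It holds under {\sf CH}, under {\sf PFA}, and in the Cohen model \cite{Dow89,Juh93}. It would also answer Hu\v{s}ek's question, recorded in \cite{JS,DH14}, whether every infinite compact space contains a non-trivial convergent sequence of length $\omega$ or $\omega_1$.

The closest earlier results concern individual points. Rabus \cite{Rab} forced a countably tight compact space with a non-isolated point to which no such sequence converges. Juh\'asz, Koszmider and Soukup \cite{JKS} made all the other points first countable, and Dow \cite{Dow16} obtained similar examples with {\sf MA}$+\cee=\aleph_2$ (see also \cite{DH21}). The difficulty in treating all points is that the forcing keeps creating new ones, and each has to be split $\aleph_2$ times without loss of countable tightness.

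\begin{definition}
All spaces are Hausdorff. Let $X$ be a space.
\begin{enumerate}
\item $X$ is \emph{countably tight} if each point in the closure of a set is in the closure of a countable subset of that set.
\item $X$ is \emph{Fr\'echet} if each point in the closure of a set is the limit of an $\omega$-sequence from that set.
\item $X$ is \emph{$\omega_1$-free} if no injective $\omega_1$-sequence converges in $X$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Assume $\square_{\omega_1}$, and let $\lambda\geq\aleph_2$ be regular with $\lambda^{<\lambda}=\lambda$. Some ccc poset forces {\sf MA}$+\cee=\lambda$ and the existence of a zero-dimensional compactification $K$ of $\omega$ such that:
\begin{enumerate}
\item $K$ is countably tight and $\omega_1$-free;
\item every point of the compact space $K\setminus\omega$ has character $\aleph_2$ in it;
\item if $\lambda>\aleph_2$, then $K$ is Fr\'echet, and so is $K^\omega$;
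\item if $\lambda=\aleph_2$, then $K$ has no non-trivial convergent $\omega$-sequence.
\end{enumerate}
\end{theorem}

The hypotheses hold in $L$ for every regular $\lambda\geq\aleph_2$. The following standard observations explain the link with Hu\v{s}ek's question and show that the restriction in (3) is necessary.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item $\circledcirc$ implies that every infinite compact space has a non-trivial convergent sequence of length $\omega$ or $\omega_1$.
\item If $\cee<2^{\aleph_2}$, then $\circledcirc$ holds for sequential spaces.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A compact space of uncountable tightness is not $\omega_1$-free \cite{JS}, and an infinite scattered compact space has a non-trivial convergent $\omega$-sequence. In the remaining case apply $\circledcirc$ to a perfect subspace. A non-isolated point of character $\kappa\leq\aleph_1$ in a compact space is the limit of a non-trivial $\kappa$-sequence.

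(2) By a lemma of Arhangel'skii, a non-empty countably tight compact space has a non-empty closed $G_\delta$ set $H$ inside the closure of a countable set. If the space is sequential, then $|H|\leq\cee$. If all points have character at least $\aleph_2$, the same is true in $H$, and the \v{C}ech--Posp\'{\i}\v{s}il theorem gives $|H|\geq 2^{\aleph_2}$. See \cite{Juh80} for both results.
\end{proof}

Several ideas below are borrowed. Splitting points along a tree goes back to Fedorchuk \cite{Fed}, and our algebra is a variant of Koszmider's $T$-algebras \cite{Kos}. Replacing points by Cantor sets to gain first countability is an idea of \cite{Kos,JKS}. The sealing argument of Section~\ref{sealing} is modelled on Jensen's \cite{Jen}, and forcing {\sf MA} without adding branches follows \cite{Dev}. What we add is a coherent system of partitions, the \emph{cells}. They let us split every new branch by ccc forcing at the moment it appears.

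\section{Splitting systems}

In this section we reduce the topology to three conditions on a family of subsets of $\omega$.

A \emph{ring} is a non-empty family of subsets of $\omega$ closed under finite unions and differences. A subfamily of a ring $I$ is \emph{cofinal} if every member of $I$ is contained in one of its members.

A \emph{node} is a function $t:\gamma\to 2^\omega$ with $\gamma<\omega_2$, and we put $\hgt(t)=\gamma$. We write $s<t$ if $s$ is a proper initial segment of $t$. Call $t$ an \emph{$\omega_1$-node} if $\cf(\hgt(t))=\omega_1$, and an \emph{$\omega$-node} otherwise.

Nodes $t$ will be assigned sets $a^t_m\subs\omega$ for $m<\omega$. For $\tau\in2^{<\omega}$ put
\[
Z^t_\tau=\{k<\omega:(\forall m<|\tau|)\ (k\in a^t_m\iff\tau(m)=1)\}.
\]
Suppose all $s<t$ have been assigned sets. Let $\B_t$ be the algebra generated by the finite sets and the $a^s_m$ with $s<t$. Let $I_t$ be the ideal of $\B_t$ generated by the finite sets and the sets $\omega\setminus Z^s_{e\restr k}$, where $s\conc e\leq t$ and $k<\omega$.

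\begin{definition}
An assignment, defined on a set of nodes closed under initial segments, is a \emph{splitting system} if each $t$ in its domain satisfies:
\begin{itemize}
\item[(S1)] $a^t_m\cap U\in I_t$ whenever $U\in I_t$;
\item[(S2)] no $Z^t_\tau$ is contained in a member of $I_t$;
\item[(S3)] there is a cofinal ring $R_t\subs I_t$ such that for all disjoint $U,U'\in R_t$, some $a^t_m$ contains $U$ and is disjoint from $U'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{basic}
The following hold in a splitting system, wherever the objects are defined.
\begin{enumerate}
\item $I_t$ is a proper maximal ideal of $\B_t$, and $I_s=I_t\cap\B_s$ for $s\leq t$.
\item If $s\leq t$, $U\in I_s$, and $B$ is a member of $\B_t$ or one of the $a^t_m$, then $B\cap U\in I_s$.
\item If $u=t\conc e$, then there is $N\in R_t$ such that the sets $N\cup(\omega\setminus Z^t_{e\restr k})$, $k<\omega$, are cofinal in $I_u$.
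\item $I_u$ is countably generated for every $\omega$-node $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Properness follows by induction from (S2). Maximality holds because each generator of $\B_t$, or its complement, is in $I_t$. The last assertion follows from maximality of $I_s$.

(2) The sets $B$ with $B\cap U\in I_s$ for all $U\in I_s$ form an algebra containing $\B_s$. Suppose it contains $\B_r$, where $s\leq r$. For $U\in I_s$ we have $a^r_m\cap U\in\B_r$ by (S1), and so $a^r_m\cap U=(a^r_m\cap U)\cap U\in I_s$. Now use induction on $r$.

(3) If each member of $R_t$ misses some $Z^t_{e\restr k}$, take $N=\emptyset$. Otherwise take $N\in R_t$ meeting all of these sets. Given $U\in R_t$, choose $m$ such that $a^t_m$ contains $N$ and misses $U\setminus N$. Then $e(m)=1$, so $U\setminus N$ misses $Z^t_{e\restr(m+1)}$.

(4) This follows from (3) by taking countable unions.
\end{proof}

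\begin{theorem}\label{space}
Suppose a splitting system is defined on all nodes. Let $\B=\bigcup_t\B_t$ generate the algebra $\B^*$, and let $K$ be the Stone space of $\B^*$. Then $K$ and $K^\omega$ are countably tight, $K$ is $\omega_1$-free, and every point of $K\setminus\omega$ has character $\aleph_2$, both in $K$ and in $K\setminus\omega$.
\end{theorem}
\begin{proof}
Let $\B^\gamma$ be generated by the finite sets and the $a^r_m$ with $\hgt(r)<\gamma$, and let $K_\gamma$ be its Stone space. We claim:
\begin{equation}\label{decide}
\text{if $\hgt(t)=\gamma$ and $B\in\B^\gamma$, then $B$ or $\omega\setminus B$ is contained in a member of $I_t$.}
\end{equation}
The sets $B$ with this property form an algebra containing $\B_t$. Consider a generator $a^r_m$ with $\hgt(r)<\gamma$ and $r\not<t$. Let $\beta$ be the first place where $r$ and $t$ differ, and put $s=r\restr(\beta+1)$ and $s'=t\restr(\beta+1)$. Then $\B_s=\B_{s'}$, and there is $U\in I_s\setminus I_{s'}$. By Lemma~\ref{basic}, $a^r_m\cap U\in\B_t$ and $\omega\setminus U\in I_t$. Hence $a^r_m$ has the property, and (\ref{decide}) follows.

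For $x\in K\setminus\omega$ define $b_x:\omega_2\to2^\omega$ recursively by
\[
b_x(\gamma)(m)=1\iff a^{b_x\restr\gamma}_m\in x.
\]
Then $x$ is disjoint from every $I_{b_x\restr\gamma}$. By (\ref{decide}), the complements of the members of $I_{b_x\restr\gamma}$ generate $x\cap\B^\gamma$. So $x$ has character at most $\aleph_2$. By Lemma~\ref{basic}(4), $K_\gamma$ is first countable for every successor $\gamma$.

Any $\aleph_1$ members of $x$ lie in a single $\B^\gamma$. Put $t=b_x\restr\gamma$, choose $e\neq b_x(\gamma)$, and let $y$ be an ultrafilter disjoint from $I_{t\conc e}$. Then $y\in K\setminus\omega$ and $y\neq x$, while $x$ and $y$ agree on $\B^\gamma$ by (\ref{decide}). Thus $x$ has character exactly $\aleph_2$ in both spaces.

An injective $\omega_1$-sequence in $K$ has an injective image in $K_\gamma$ for some successor $\gamma$. That image cannot converge, so $K$ is $\omega_1$-free.

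Finally, a compact space is countably tight if and only if it has no free $\omega_1$-sequence \cite{Juh80}. Such a sequence in $K^\omega$ would be witnessed by $\aleph_1$ clopen sets. It would therefore project to a free $\omega_1$-sequence in one of the first countable compact spaces $K_\gamma^\omega$, which is impossible.
\end{proof}

\section{Adjoining cells}

We will build a splitting system by forcing, and this requires some additional structure. Fix a $\square_{\omega_1}$-sequence $\langle C_\gamma:\gamma<\omega_2\text{ limit}\rangle$. Thus $C_\gamma$ is a club in $\gamma$ of order type at most $\omega_1$, and $C_\beta=C_\gamma\cap\beta$ for every $\beta$ in the set $\acc(C_\gamma)$ of limit points of $C_\gamma$ below $\gamma$. Put
\[
\Lambda(t)=
\begin{cases}
\{t\} & \text{if $t$ is an $\omega$-node,}\\
\{t\restr\beta:\beta\in\acc(C_{\hgt(t)})\} & \text{if $t$ is an $\omega_1$-node.}
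\end{cases}
\]
In both cases $\Lambda(t)$ consists of $\omega$-nodes.

A set $A$ \emph{cuts} a set $B$ if $B\cap A$ and $B\setminus A$ are both non-empty. Along with (S1) and (S2) we maintain the following conditions.

\begin{itemize}
\item[(C1)] $R_t$ is a cofinal ring in $I_t$, countable if $t$ is an $\omega$-node. If $s=t\restr\beta$ with $\beta\in\acc(C_{\hgt(t)})$, then $R_s\subs R_t$, and $U\cap U'\in R_s$ for all $U\in R_t$ and $U'\in R_s$. If these $s$ are cofinal below $t$, then $R_t$ is the union of the $R_s$.
\item[(C2)] Each $\omega$-node $t$ has a partition $\langle A^t_j:j<\omega\rangle$ of $\omega$ into non-empty members of $R_t$, called \emph{$t$-cells}. The sets $D^t_n=\bigcup_{j<n}A^t_j$ are cofinal in $I_t$.
\item[(C3)] If $s<t$ are $\omega$-nodes, then all but finitely many $s$-cells are contained in a $t$-cell.
\item[(C4)] If $s\leq t$ and $s$ is an $\omega$-node, then each $a^t_m$ cuts only finitely many $s$-cells.
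\item[(C5)] If $s\in\Lambda(t)$, $U\in R_s$ and $U\subs D^s_n$, then some $a^t_m$ satisfies $a^t_m\cap D^s_n=U$ and cuts no $A^s_j$ with $j\geq n$.
\end{itemize}

Note that (C5) implies (S3). For the empty node, $R_\emptyset$ consists of the finite sets and the cells are the singletons. For an $\omega_1$-node $t$, condition (C1) dictates $R_t$, and the coherence of the square sequence shows that this union satisfies (C1).

Call a set \emph{$s$-clean} if it cuts no $s$-cell. We use two consequences of the conditions repeatedly. First, by (C2) and (C4),
\begin{equation}\label{fin}
\text{if $s\leq t$, then each member of $\B_t$ cuts only finitely many $s$-cells.}
\end{equation}
Second, let $\Phi$ be a finite set of $\omega$-nodes, all of them $\leq v$, where $v$ is an $\omega$-node. Say that $n$ is \emph{large for $(\Phi,v)$} if, for every $s\in\Phi$, each $s$-cell is contained either in $D^v_n$ or in a $v$-cell. By (C3) all sufficiently big $n$ are large. For such $n$, a $v$-clean set that contains or misses $D^v_n$ is $s$-clean for all $s\in\Phi$.

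For the rest of this section $u$ is a non-empty $\omega$-node, and all the conditions hold below $u$.

\begin{definition}
Given $R_u$, an $\omega$-node $v<u$ is \emph{suitable} for $u$ if
\begin{itemize}
\item[(i)] the $v$-clean members of $R_u$ are cofinal in $I_u$, and
\item[(ii)] for all but finitely many $j$, and all $n>j$, there is a $v$-clean $E\in R_u$ with $E\cap D^v_n=A^v_j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{ring}
There is a ring $R_u$ satisfying {\rm(C1)} with the following property. If $\hgt(u)$ is a limit, the suitable nodes are cofinal below $u$. If $u=t\conc e$, every $v\in\Lambda(t)$ is suitable.
\end{lemma}
\begin{proof}
Suppose first that $\gamma=\hgt(u)$ is a limit. If $\acc(C_\gamma)$ is unbounded in $\gamma$, let $R_u$ be the union prescribed by (C1). It is countable. Each $v=u\restr\beta$ with $\beta\in\acc(C_\gamma)$ is suitable. Indeed, its cells belong to $R_u$, and for any later node $v'$ of this form almost all $D^{v'}_n$ are $v$-clean.

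If $\acc(C_\gamma)$ is bounded, let $r=u\restr\max\acc(C_\gamma)$; if it is empty, let $r=\emptyset$. Choose nodes $r<v_0<v_1<\cdots$ of successor height, cofinal below $u$. Let $R_u$ be generated by $R_r$ and by those $A^{v_i}_j$ and $D^{v_i}_j$ that are $r$-clean. For each $i$, (C3) shows that this includes all but finitely many of them. So the $v_i$ are suitable, as before. An $r$-clean set meets any member of $R_r$ in a member of $R_r$. This gives (C1) for $r$, and hence for the earlier nodes given by $\acc(C_\gamma)$.

Now let $u=t\conc e$, and take $N$ from Lemma~\ref{basic}(3). Let $R_u$ consist of the members of $I_u$ that lie in the algebra generated by $N$ and the $a^t_m$. This is a countable cofinal ring.

Fix $v\in\Lambda(t)$, and let $M$ be the set of $m$ for which $a^t_m$ is $v$-clean. For a $v$-cell $A$ and $m\in M$, put $A(m)=1$ if $A\subs a^t_m$, and $A(m)=0$ otherwise. By (C5), distinct cells give distinct functions on $M$. So at most one cell $A^*$ agrees with $e$ on all of $M$.

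Given $U\in I_u$, choose $k$ such that $Y=Z^t_{e\restr k}\setminus N$ misses $U$, and also misses $A^*$ if it exists. By (\ref{fin}), $Y$ cuts finitely many $v$-cells, and none of them is $A^*$. For each of these cells $A$ choose $m\in M$ with $A(m)\neq e(m)$. Intersect $Y$ with $a^t_m$ if $e(m)=1$, and with its complement if $e(m)=0$. After these finitely many steps we have a $v$-clean set whose complement belongs to $R_u$ and contains $U$. This proves (i).

For (ii), take a $v$-clean member of $R_u$ containing $A^v_j$, and intersect it with a set $a^t_m$ given by (C5) for $U=A^v_j$.
\end{proof}

\begin{definition}
Fix $R_u$ as in Lemma~\ref{ring}. A condition $p$ in $\mathbb{A}_u$ consists of
\begin{enumerate}
\item a finite sequence of disjoint non-empty members of $R_u$, whose union we call $D_p$, and
\item a finite set $\Phi_p$ of $\omega$-nodes below $u$.
\end{enumerate}
We put $q\leq p$ if the sequence of $q$ end-extends that of $p$, $\Phi_q\supseteq\Phi_p$, and, for $s\in\Phi_p$, no new term of the sequence cuts an $s$-cell disjoint from $D_p$.
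\end{definition}

The order is transitive, because an $s$-cell disjoint from $D_p$ is either inside a new term of $q$ or disjoint from $D_q$.

\begin{proposition}\label{cells}
$\mathbb{A}_u$ is $\sigma$-centered, and its generic sequence $\langle A^u_j:j<\omega\rangle$ satisfies {\rm(C2)} and {\rm(C3)}.
\end{proposition}
\begin{proof}
Finitely many conditions with the same sequence have a common extension, and $R_u$ is countable.

Given $p$ and $U\in I_u$, take a suitable $v$ that is $\geq$ all members of $\Phi_p$, and $n$ large for $(\Phi_p,v)$. Choose a $v$-clean $E\in R_u$ properly containing $U\cup D_p\cup D^v_n$. We may append $E\setminus D_p$ to $p$. This density argument gives (C2).

For (C3), take $p$ in the generic filter with $s\in\Phi_p$. An $s$-cell disjoint from $D_p$ lies in a $u$-cell. By (\ref{fin}), the terms of $p$ cut only finitely many $s$-cells, and any other $s$-cell meeting $D_p$ lies in one of these terms.
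\end{proof}

\section{Splitting a node}

We next add the sets $a^t_m$. Assume that all the conditions hold below $t$, and that $R_t$ and, if $t$ is an $\omega$-node, the $t$-cells have been defined.

\begin{definition}
Let $\Lambda$ be a non-empty initial segment of $\Lambda(t)$. The poset $Q(\Lambda)$ consists of the triples $q=(s,n,U)$ with $s\in\Lambda$, $n<\omega$, $U\in R_s$ and $U\subs D^s_n$. The cells $A^s_j$ with $j\geq n$ are the \emph{free cells} of $q$. Put
\[
[q]=\{W\subs\omega: W\cap D^s_n=U\text{ and $W$ cuts no free cell of $q$}\}.
\]
For $q'=(s',n',U')$, put $q'\leq q$ if $s'\geq s$ and $[q']\subs[q]$.

Let $\mathbb{Q}_t$ be the finite support product of $\omega$ copies of $Q(\Lambda(t))$.
\end{definition}

Each $[q]$ is a closed subset of $\mathcal{P}(\omega)$ containing $U$. The poset $\mathbb{Q}_t$ is countable if $t$ is an $\omega$-node.

\begin{lemma}\label{ext}
\leavevmode
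\begin{enumerate}
\item Suppose $W\in\bigcup_{s\in\Lambda}R_s$ belongs to $[q]$ for each $q$ in a finite subset $F$ of $Q(\Lambda)$. Then for all $s$ in a final segment of $\Lambda$, and all sufficiently big $n$, the triple $(s,n,W)$ extends every member of $F$.
\item If $q'=(s',n',U')\leq q=(s,n,U)$, then $D^s_n\subs D^{s'}_{n'}$. Moreover, each free cell of $q$ is contained in $D^{s'}_{n'}$ or in a free cell of $q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Phi$ be the set of nodes occurring in $F$. Take $s$ with $W\in R_s$ that is $\geq$ all members of $\Phi$. Take $n$ large for $(\Phi,s)$, so big that $D^s_n$ contains $W$ and each $D^{r}_{k}$ with $(r,k,U)\in F$. A member of $[(s,n,W)]$ agrees with $W$ on $D^s_n$ and cuts no $s$-cell outside it. It therefore belongs to $[q]$ for all $q\in F$.

(2) If $A$ is a free cell of $q'$, then both $U'$ and $U'\cup A$ belong to $[q]$. So $A$ misses $D^s_n$ and cuts no free cell of $q$.
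\end{proof}

By (1), applied with $W$ the third entry of a condition, we can always increase $s$ and then $n$. It follows by compactness that the sets $[q]$, for $q$ in the $m$th generic filter of $\mathbb{Q}_t$, have exactly one common member. This is $a^t_m$.

\begin{proposition}\label{split}
$\mathbb{Q}_t$ forces {\rm(S1)}, {\rm(S2)}, {\rm(C4)} and {\rm(C5)} at $t$.
\end{proposition}
\begin{proof}
For $U\in I_t$, the $m$th filter contains some $(s,n,U')$ with $U\subs D^s_n$. Then $a^t_m\cap U=U'\cap U\in I_t$, which is (S1).

For (S2), let $U\in I_t$ and $\tau$ be given. Extend a condition so that its coordinates $m<|\tau|$ have the form $(s,n,U_m)$, with $U\subs D^s_n$. Replace $n$ by $n+1$, and add $A^s_n$ to $U_m$ exactly when $\tau(m)=1$. This forces $A^s_n\subs Z^t_\tau\setminus U$.

For (C4), take $(s',n,U)$ in the $m$th filter with $s'\geq s$. An $s$-cell cut by $a^t_m$ is either cut by $U$ or not contained in an $s'$-cell. There are finitely many of each kind.

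For (C5), put $(s,n,U)$ on an unused coordinate.
\end{proof}

\section{Sealing dense sets}\label{sealing}

It remains to see that $\mathbb{Q}_t$ is ccc for $\omega_1$-nodes $t$. This depends on the genericity of the cells below $t$, so we now describe the iteration.

A \emph{fresh sequence} over a model is a function on $\omega_1$ that is not in the model, although all of its proper initial segments are.

\begin{definition}
A finite support iteration is \emph{admissible} if each stage $\alpha$ consists of the three steps below. Write $V_\alpha$ for the model before stage $\alpha$. A node $t$ is \emph{active} at $\alpha$, and we write $\st(t)=\alpha$, if $\alpha$ is least such that $t\in V_\alpha$ and every $s<t$ was active before $\alpha$.
\begin{enumerate}
\item Choose $R_t$ for all active $t$. Force with the finite support product of the $\mathbb{A}_u$ over the non-empty active $\omega$-nodes $u$. Call the resulting model $V'_\alpha$.
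\item Force with the finite support product of the $\mathbb{Q}_t$ over all active $t$.
\item Force with a ccc poset that adds no fresh sequence.
\end{enumerate}
\end{definition}

Stages increase strictly along a branch, so distinct nodes of the same stage are incomparable. Fix an admissible iteration. The next two lemmas take place in some $V_\alpha$, and every node whose cells or sets $a^t_m$ are mentioned has stage less than $\alpha$.

A finite sequence $\langle G_j:j<J\rangle$ of non-empty sets is \emph{$(v,n)$-spread} if its terms lie in distinct $v$-cells of index at least $n$. Let $s\leq v\leq v'$ be $\omega$-nodes and let $n<\omega$. For all sufficiently big $n'$,
\begin{equation}\label{mono}
\text{every $(v',n')$-spread sequence of $s$-cells is $(v,n)$-spread.}
\end{equation}
To see this, let $D^{v'}_{n'}$ contain $D^v_n$, the $s$-cells not lying in a $v$-cell, and the $v$-cells not lying in a $v'$-cell.

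\begin{lemma}\label{spread}
Let $s_i$ $(i<h)$ be finitely many distinct $\omega$-nodes of stage $\beta$. Let $S\in V'_\beta$ be a set of tuples $\langle G^i:i<h\rangle$, where $G^i$ is a sequence of $s_i$-cells of a fixed finite length $J$. Suppose that for every $n$ there is a tuple in $S$ with each $G^i$ being $(s_i,n)$-spread.

Then for all $\omega$-nodes $v_i\geq s_i$ and every $n$, there is a tuple in $S$ with each $G^i$ being $(v_i,n)$-spread.
\end{lemma}
\begin{proof}
We prove a little more. A \emph{test} for coordinate $i$ is of one of two kinds.
\begin{itemize}
\item A pair $(v,n)$, where $v\geq s_i$ is an $\omega$-node. The sequence $G^i$ passes it if it is $(v,n)$-spread. Its \emph{time} is $2\cdot\st(v)$.
\item A quadruple $(t,\tau,v,n)$, where $v\in\Lambda(t)$, $v\geq s_i$ and $\tau\in2^{<\omega}$. The sequence $G^i$ passes it if it is $(v,n)$-spread and all its terms are contained in $Z^t_\tau$. Its time is $2\cdot\st(t)+1$.
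\end{itemize}
We show that, given one test for each coordinate, some tuple in $S$ passes all of them. The proof is by induction on the tuple of times, ordered coordinatewise. If all times equal $2\cdot\beta$, this is the hypothesis.

Otherwise choose a coordinate $i$ whose test has the greatest time. Let $S'$ be the set of those $G^i$ that come from tuples in $S$ passing the other tests. Those tests involve only nodes extending the other $s_{i'}$. They can therefore be evaluated from generic objects added either earlier than the one for test $i$, or by other factors of the same product. So the object for test $i$ is generic over a model containing $S'$. By the induction hypothesis, every test for $i$ of smaller time is passed by a member of $S'$. We finish with a density argument in that model.

\smallskip
\emph{Case 1: the test is $(u,n)$, with $u>s_i$.} Let $p\in\mathbb{A}_u$ have at least $n$ terms. Choose $v$ suitable for $u$, with $v\geq s_i$ and $v\geq s$ for all $s\in\Phi_p$. Choose $n'$ large for $(\Phi_p,v)$ and beyond the exceptions in clause (ii) of suitability. We can make these choices so that, in addition:
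\begin{itemize}
\item if $\hgt(u)$ is a limit, then $D_p\subs D^v_{n'}$;
\item if $u=t\conc e$, then $v\in\Lambda(t)$ and $D_p\cap Z^t_{e\restr l}\subs D^v_{n'}$ for some $l$.
\end{itemize}
Take $\langle G_j:j<J\rangle\in S'$ passing $(v,n')$ in the first case, or $(t,e\restr l,v,n')$ in the second. Each $G_j$ misses $D_p$. Say $G_j\subs A^v_{k_j}$, and fix $n''$ greater than all $k_j$.

By (ii) there are $v$-clean sets $E_j\in R_u$ with $E_j\cap D^v_{n''}=A^v_{k_j}$. They miss $D^v_{n'}$, so they are $s$-clean for all $s\in\Phi_p$. We may therefore append to $p$ the sets
\[
E_j\setminus\Bigl(D_p\cup\bigcup_{j'<j}E_{j'}\Bigr)\qquad(j<J).
\]
The $j$th of these contains $G_j$. So the extension forces that $\langle G_j:j<J\rangle$ is $(u,n)$-spread.

\smallskip
\emph{Case 2: the test is $(t,\tau,v,n)$.} Extend a given condition in $\mathbb{Q}_t$ so that its coordinates $m<|\tau|$ have the form $(v',n',U_m)$, where $v'\geq v$ and $n'$ is as in (\ref{mono}). Take $\langle G_j:j<J\rangle\in S'$ passing $(v',n')$. It is then $(v,n)$-spread. Increase $n'$ past the $v'$-cells containing the $G_j$, and add these cells to $U_m$ exactly when $\tau(m)=1$. This forces $G_j\subs Z^t_\tau$ for all $j$.
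\end{proof}

\begin{lemma}\label{seal}
Let $t_i$ $(i<h)$ be finitely many $\omega_1$-nodes whose proper initial segments have stage less than $\alpha$, and let $1\leq d<\omega$. Let $s_i\in\Lambda(t_i)$ be distinct nodes of the same stage $\beta$. Suppose that each $\Lambda_i=\{s\in\Lambda(t_i):s<s_i\}$ is non-empty and has no last element.

Then every dense subset $\D$ of $\prod_{i<h}Q(\Lambda_i)^d$ that belongs to $V_\beta$ is predense in $\prod_{i<h}Q(\Lambda(t_i))^d$.
\end{lemma}
\begin{proof}
Note that $\Lambda_i$ is cofinal below $s_i$, and that $R_{s_i}=\bigcup_{s\in\Lambda_i}R_s$ by (C1). For arrays indexed by $i<h$ and $l<d$, we write $W\in[r]$ to mean that $W_{i,l}\in[r_{i,l}]$ for all $i$ and $l$.

Let $q$ be a condition in the larger product. We may assume that $q_{i,l}=(v_i,n^*,U_{i,l})$ with $v_i>s_i$. Choose $n_0$ so that every $s_i$-cell of index at least $n_0$ lies in a $v_i$-cell and is cut by no $U_{i,l}$. Put
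\[
U^0_{i,l}=U_{i,l}\cap D^{s_i}_{n_0}.
\]
By (C1), $U^0_{i,l}\in R_{s_i}$. This is the step for which the square sequence is needed.

Let $J=2^d$, and list the functions from $d$ to $2$ as $\sigma_j$ $(j<J)$. Call a tuple $\langle k_i:i<h\rangle$ of integers $\geq n_0$ \emph{good} if every array $W$ with the following properties belongs to $[r]$ for some $r\in\D$:
\begin{itemize}
\item[(a)] $W_{i,l}\cap D^{s_i}_{n_0}=U^0_{i,l}$;
\item[(b)] $W_{i,l}$ cuts no $s_i$-cell of index at least $n_0$;
\item[(c)] for $j<J$, we have $A^{s_i}_{k_i+j}\subs W_{i,l}$ if and only if $\sigma_j(l)=1$.
\end{itemize}
Since $\D$ is countable, goodness is a $\Pi^1_1$ property and hence absolute. So the set of good tuples belongs to $V'_\beta$.

\smallskip
\emph{Claim. For every $n$ there is a good tuple with all $k_i\geq n$.}

We argue by density in $\prod_i\mathbb{A}_{s_i}$ over $V_\beta$. Work below a member of the generic filter that determines the first $n_0$ cells of each $s_i$. Let $\langle p_i:i<h\rangle$ be given, where each $p_i$ has at least $n$ terms.

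Choose $w_i\in\Lambda_i$ that is $\geq$ all members of $\Phi_{p_i}$, and such that $R_{w_i}$ contains the terms of $p_i$ and the sets $U^0_{i,l}$. Choose $n'$ large for each $(\Phi_{p_i},w_i)$, with $D^{w_i}_{n'}$ properly containing $D_{p_i}$. After appending the difference to $p_i$, we may assume that $D_{p_i}=D^{w_i}_{n'}$. Further terms are now allowed as long as they cut no $w_i$-cell of index at least $n'$. Let $k_i$ be the number of terms of $p_i$.

Let $\Pi$ be the finite set of arrays $\pi$ in which $\pi_{i,l}$ is the union of $U^0_{i,l}$ and some terms of $p_i$ of index at least $n_0$. Let $z$ be the condition with $z_{i,l}=(w_i,n',\emptyset)$. For $c\leq z$ and $\pi\in\Pi$, obtain $c+\pi$ by adding $\pi_{i,l}$ to the third entry of $c_{i,l}$. By Lemma~\ref{ext}(2), the map $c\mapsto c+\pi$ is an isomorphism from the conditions below $z$ onto the conditions below $z+\pi$.

Start with the extension of $z$ whose coordinates are
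\[
\Bigl(w_i,\ n'+J,\ \bigcup\{A^{w_i}_{n'+j}:\sigma_j(l)=1\}\Bigr).
\]
Treating the members of $\Pi$ one at a time, extend it to $c\in\prod_iQ(\Lambda_i)^d$ such that, for every $\pi\in\Pi$, the condition $c+\pi$ extends a member of $\D$. We may assume that $c_{i,l}=(w'_i,n'',Y_{i,l})$. For $j<J$ put
\[
G^i_j=\{x\in D^{w'_i}_{n''}\setminus D_{p_i}:(\forall l<d)\ (x\in Y_{i,l}\iff\sigma_j(l)=1)\}.
\]
This set belongs to $R_{s_i}$, and it is non-empty because it contains $A^{w_i}_{n'+j}$. Since $c\leq z$, Lemma~\ref{ext}(2) shows that it cuts no $w_i$-cell of index at least $n'$. So we can extend $p_i$ by appending $G^i_0,\dots,G^i_{J-1}$ and then adding $w'_i$ to $\Phi_{p_i}$.

This extension forces that $A^{s_i}_{k_i+j}=G^i_j$, and that each $w'_i$-cell of index at least $n''$ lies in an $s_i$-cell of index at least $k_i+J$. Suppose $W$ satisfies (a)--(c), and put $\pi_{i,l}=W_{i,l}\cap D^{w_i}_{n'}$. Then $\pi\in\Pi$ and
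\[
W_{i,l}\cap D^{w'_i}_{n''}=\pi_{i,l}\cup Y_{i,l}.
\]
Also $W_{i,l}$ cuts no free cell of $c_{i,l}$. Hence $W\in[c+\pi]$. So the tuple is forced to be good, and the Claim is proved.

\smallskip
Choose $n\geq n^*$ with $D^{s_i}_{n_0}\subs D^{v_i}_n$ for all $i$. By the Claim and Lemma~\ref{spread}, there is a good tuple for which each sequence $\langle A^{s_i}_{k_i+j}:j<J\rangle$ is $(v_i,n)$-spread. Let $H^i_j$ be the $v_i$-cell containing $A^{s_i}_{k_i+j}$, and put
\[
W_{i,l}=U_{i,l}\cup\bigcup\{H^i_j:\sigma_j(l)=1\}.
\]
Then $W_{i,l}\in R_{v_i}$ and $W\in[q]$, and $W$ satisfies (a)--(c). So $W\in[r]$ for some $r\in\D$. By Lemma~\ref{ext}(1), $q$ and $r$ are compatible.
\end{proof}

To apply this lemma we must know that every $\omega_1$-node is active as early as possible. The facts needed are standard, and we include the short proofs. Statement (3) uses the notation $V_\beta$ for an arbitrary iteration.

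\begin{lemma}\label{fresh}
\leavevmode
\begin{enumerate}
\item If $P\times P$ is ccc, then $P$ adds no fresh sequence.
\item A finite support iteration of ccc posets that add no fresh sequences adds none over any of its intermediate models.
\item Consider a finite support ccc iteration of length $\alpha$, where $\langle\alpha_\xi:\xi<\omega_1\rangle$ is a continuous increasing sequence from the ground model that is cofinal in $\alpha$. Suppose $\langle x_\xi:\xi<\omega_1\rangle\in V_\alpha$ and each $x_\xi$ lies in some $V_\beta$ with $\beta<\alpha$. Then $\langle x_\xi:\xi<\delta\rangle\in V_{\alpha_\delta}$ for club many $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $p$ forces that $\dot f$ is fresh. Recursively choose increasing ordinals $\xi_\nu$ and conditions $p_\nu,q_\nu\leq p$ that decide $\dot f\restr\xi_\nu$ in the same way but decide $\dot f\restr\xi_{\nu+1}$ differently. The pairs $(p_\nu,q_\nu)$, $\nu<\omega_1$, form an antichain.

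(3) In $V_\alpha$, choose for each $\xi$ a name for $x_\xi$ in a proper initial segment of the iteration. Each choice is decided by a countable antichain. For club many $\delta$, the names and antichains for $\xi<\delta$ all belong to the iteration up to $\alpha_\delta$.

(2) We may take the intermediate model to be the ground model, and we use induction on the length $\alpha$. The successor step is clear.

Let $\alpha$ be a limit, and suppose that all proper initial segments of $f\in V_\alpha$ are in the ground model. For each $\delta<\omega_1$ choose $r_\delta$ in the generic filter deciding $\dot f\restr\delta$. If uncountably many $r_\delta$ have support below a single $\beta<\alpha$, then $f\in V_\beta$, and the induction hypothesis applies. Such a $\beta$ always exists when $\cf(\alpha)\neq\omega_1$. When $\cf(\alpha)=\omega_1$, the argument for (3) shows that $\dot f\restr\delta$ is a name over the first $\alpha_\delta$ stages for club many limit $\delta$. For these $\delta$ we can choose $r_\delta$ with support below $\alpha_\delta$. The supports are finite, so Fodor's lemma gives $\beta$.
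\end{proof}

\begin{theorem}\label{ccc}
Every admissible iteration is ccc.
\end{theorem}
\begin{proof}
We show by induction that every step is ccc and adds no fresh sequence. Step (3) has these properties by definition. Step (1) is a finite support product of $\sigma$-centered posets, so it is Knaster and has ccc square. By Lemma~\ref{fresh}(1), it remains to show that the poset of step (2) at stage $\alpha$ has ccc square in $V'_\alpha$.

A finite support product is ccc if its finite subproducts are. Knaster forcing preserves the ccc, and $\mathbb{Q}_t$ is countable for $\omega$-nodes. So it suffices to prove in $V_\alpha$ that
\[
P=\prod_{i<h}Q(\Lambda(t_i))^d
\]
is ccc, where the $t_i$ are distinct $\omega_1$-nodes active at $\alpha$ and $1\leq d<\omega$.

Let $\alpha'=\sup\{\st(s):s<t_i\}$. This ordinal has cofinality $\omega_1$, and all proper initial segments of $t_i$ are in $V_{\alpha'}$. By the induction hypothesis and Lemma~\ref{fresh}(2), $t_i\in V_{\alpha'}$. Hence $\alpha'=\alpha$. Fix in the ground model a continuous increasing sequence $\langle\alpha_\xi:\xi<\omega_1\rangle$ cofinal in $\alpha$.

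Take a maximal antichain in $P$, and let $\mathcal{E}$ be the set of conditions extending one of its members. Let $t_i(\xi)$ be the $\xi$th element of $\Lambda(t_i)$. For $\xi>0$ put
\[
P_\xi=\prod_{i<h}Q(\{t_i(\eta):\eta<\xi\})^d .
\]
Each $P_\xi$ is a countable set belonging to some $V_\beta$ with $\beta<\alpha$. By the ccc, the same is true of $\mathcal{E}\cap P_\xi$. By Lemma~\ref{fresh}(3) and a closure argument, there is a limit ordinal $\delta<\omega_1$ such that:
\begin{itemize}
\item $\langle t_i(\xi):\xi<\delta\rangle$ and $\langle\mathcal{E}\cap P_\xi:0<\xi<\delta\rangle$ belong to $V_{\alpha_\delta}$;
\item $\sup_{\xi<\delta}\st(t_i(\xi))=\alpha_\delta$ for every $i$;
\item $\mathcal{E}\cap P_\delta$ is dense in $P_\delta$;
\item the nodes $s_i=t_i(\delta)$ are distinct.
\end{itemize}
Since $s_i=\bigcup_{\xi<\delta}t_i(\xi)$, the first two items give $\st(s_i)=\alpha_\delta$ and $\mathcal{E}\cap P_\delta\in V_{\alpha_\delta}$. By Lemma~\ref{seal}, the countable set $\mathcal{E}\cap P_\delta$ is predense in $P$. So the antichain is countable.
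\end{proof}

\section{Building the model}

The third step of each stage will take care of Martin's Axiom. A ccc poset that adds a fresh sequence cannot be used there, so we destroy its chain condition instead, as in \cite{Dev}.

\begin{lemma}\label{kill}
Suppose some condition in a ccc poset $H$ forces that a fresh sequence is added. Then there is a poset of size $\aleph_1$ with ccc square which forces that $H$ is not ccc.
\end{lemma}
\begin{proof}
Let $p$ force that $\dot f$ is fresh. Let $T$ be the tree of all $g$ that some extension of $p$ forces to be a proper initial segment of $\dot f$. An uncountable antichain in $T$ gives one in $H$. So $T$ has no uncountable antichain, and in particular its levels are countable. It has height $\omega_1$, and by freshness every element has two incompatible extensions. Hence $T$ has no uncountable branch.

The poset of finite specializing functions for a tree with no uncountable branch is ccc \cite{BMR}. Its square is the same poset for two disjoint copies of the tree, so that is ccc too. Forcing with it makes $T$ a countable union of antichains, one of which is uncountable.
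\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use an admissible iteration of length $\lambda$. At step (3), the usual bookkeeping presents a poset $H$ on an ordinal less than $\lambda$. If $H$ is ccc and adds no fresh sequence, we force with $H$. If it is ccc and may add one, we force with the poset of Lemma~\ref{kill}. Otherwise we do nothing.

By Theorem~\ref{ccc} the iteration is ccc. Inductively, there are at most $\lambda^{\aleph_1}=\lambda$ nodes at each stage. So every step has size at most $\lambda$, and $\lambda^{<\lambda}=\lambda$ is preserved. The bookkeeping can therefore present every such poset of the final model at cofinally many stages. If $H$ is ccc in the final model, then at those stages we forced with $H$ itself. Hence {\sf MA}$+\cee=\lambda$ holds.

A node of the final model is coded by a subset of $\omega_1$, so it belongs to some $V_\alpha$ with $\alpha<\lambda$. It has at most $\aleph_1$ predecessors. By induction on height, every node is active at some stage. Propositions~\ref{cells} and~\ref{split} now give a splitting system on all nodes. Let $K$ be the space of Theorem~\ref{space}. That theorem gives (1) and (2).

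Suppose $\lambda>\aleph_2$. The space $K^\omega$ is countably tight, and its character is at most $\aleph_2<\mathfrak{p}$. If a point is in the closure of a set, then it is in the closure of a countable subset $A$. If the point is not in $A$, the traces on $A$ of a neighborhood base have an infinite pseudointersection, and this converges to the point. So $K^\omega$ and $K$ are Fr\'echet, which proves (3).

Suppose $\lambda=\aleph_2$, and suppose that points $x_n\neq x$ converge to $x$. Then $x\notin\omega$. Let $b=b_x$ be as in the proof of Theorem~\ref{space}. By (\ref{decide}) there are $\gamma<\omega_2$ and sets $U_n\in x_n\cap I_{b\restr\gamma}$. The sequence $\langle(U_n,\,x_n\cap\B_{b\restr\gamma}):n<\omega\rangle$ belongs to $V_\beta$ for some $\beta<\omega_2$.

Let $t$ be an initial segment of $b$ of successor height greater than $\gamma$ and $\beta$. Then $\st(t)\geq\hgt(t)>\beta$. Each $U_n$ is covered by finitely many $t$-cells, so $x_n$ contains exactly one cell $A^t_{j_n}$. By Lemma~\ref{basic}(2), $A^t_j\cap U_n\in\B_{b\restr\gamma}$ for every $j$. Thus $\langle j_n:n<\omega\rangle\in V'_{\st(t)}$. No $D^t_j$ belongs to $x$, so $j_n\to\infty$.

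Any condition in $Q(\{t\})$ can be extended to put one of its free cells inside the generic set, or outside it. By genericity, $a^t_0$ belongs to infinitely many $x_n$, and so does its complement. This contradicts convergence and proves (4).
\end{proof}

\section{Questions}

We close with some problems that the construction leaves unsettled. Our tree stops at height $\omega_2$, and we have no way of splitting a branch of that cofinality.

\begin{question}
Does every non-empty compact space of countable tightness have a point of character at most $\aleph_2$? Does every non-empty compact Fr\'echet space?
\end{question}

All our models satisfy $2^{\aleph_0}=2^{\aleph_1}$. The opposite assumption is the one used in \cite{DE} to pass from $C$-closed compact spaces to sequential ones.

\begin{question}
Does $2^{\aleph_0}<2^{\aleph_1}$ imply $\circledcirc$?
\end{question}

A non-trivial convergent sequence of length $\omega$ or $\omega_1$ in a Stone space yields a chain of proper subalgebras of the same length whose union is the whole algebra. Theorem~\ref{main}(4) removes this source of chains, but it does not answer Koppelberg's question \cite{Kop}.

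\begin{question}
Is every infinite Boolean algebra the union of a chain of proper subalgebras of length $\omega$ or $\omega_1$?
\end{question}

Finally, our results do not bear on the first question in \cite{DE}, which we repeat for regular spaces.

\begin{question}
Can all regular countably compact spaces of countable tightness be sequential?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bal} Z. Balogh, \emph{On compact Hausdorff spaces of countable tightness}, Proc. Amer. Math. Soc. 105 (1989), 755--764.

\bibitem{BMR} J. Baumgartner, J. Malitz and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. 67 (1970), 1748--1753.

\bibitem{Dev} K. Devlin, \emph{$\aleph_1$-trees}, Ann. Math. Logic 13 (1978), 267--330.

\bibitem{Dow88} A. Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. 13 (1988), 17--72.

\bibitem{Dow89} A. Dow, \emph{Compact spaces of countable tightness in the Cohen model}, in Set Theory and its Applications, Lecture Notes in Math. 1401, Springer, 1989, 55--67.

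\bibitem{Dow16} A. Dow, \emph{Generalized side-conditions and Moore--Mr\'owka}, Topology Appl. 197 (2016), 75--101.

\bibitem{DE} A. Dow and T. Eisworth, \emph{CH and the Moore--Mrowka problem}, arXiv:1409.0579.

\bibitem{DH14} A. Dow and K. P. Hart, \emph{Reflecting Lindel\"of and converging $\omega_1$-sequences}, Fund. Math. 224 (2014), 205--218.

\bibitem{DH21} A. Dow and K. P. Hart, \emph{PFA and $\omega_1$-free compact spaces}, arXiv:2104.13698.

\bibitem{Fed} V. V. Fedorchuk, \emph{Fully closed mappings and the consistency of some theorems of general topology with the axioms of set theory}, Mat. Sb. 99 (1976), 3--33.

\bibitem{Jen} R. Jensen, \emph{Definable sets of minimal degree}, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 122--128.

\bibitem{Juh80} I. Juh\'asz, \emph{Cardinal Functions in Topology---Ten Years Later}, Math. Centre Tracts 123, Amsterdam, 1980.

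\bibitem{Juh93} I. Juh\'asz, \emph{On the minimum character of points in compact spaces}, in Topology: Theory and Applications II (P\'ecs, 1989), North-Holland, 1993, 365--371.

\bibitem{JKS} I. Juh\'asz, P. Koszmider and L. Soukup, \emph{A first countable, initially $\omega_1$-compact but non-compact space}, Topology Appl. 156 (2009), 1863--1879.

\bibitem{JS} I. Juh\'asz and Z. Szentmikl\'ossy, \emph{Convergent free sequences in compact spaces}, Proc. Amer. Math. Soc. 116 (1992), 1153--1160.

\bibitem{Kop} S. Koppelberg, \emph{Boolean algebras as unions of chains of subalgebras}, Algebra Universalis 7 (1977), 195--203.

\bibitem{Kos} P. Koszmider, \emph{Forcing minimal extensions of Boolean algebras}, Trans. Amer. Math. Soc. 351 (1999), 3073--3117.

\bibitem{Mal} V. I. Malykhin, \emph{A Fr\'echet--Urysohn compact set without points of countable character}, Math. Notes 41 (1987), 210--216.

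\bibitem{Rab} M. Rabus, \emph{An $\omega_2$-minimal Boolean algebra}, Trans. Amer. Math. Soc. 348 (1996), 3235--3244.

\end{thebibliography}

\end{document}
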